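# A negative answer to the Kleiner–Leeb question on convex subsets of spherical buildings

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kleiner and Leeb asked whether a convex subset of a spherical building must be a subbuilding or have circumradius at most $\pi/2$. This is known for subsets of dimension at most one. We show that it fails in dimension two, in every thick building of rank at least three that is not a join of rank-one buildings. Among buildings whose panels all lie in at least four chambers, we determine exactly when the answer is positive.

## 1. Introduction

Give a spherical building $B$ its CAT(1) metric. A subset $K$ is *convex* if it contains the geodesic between any two of its points at distance less than $\pi$. Its circumradius is $\operatorname{rad}K=\inf_{z\in K}\sup_{x\in K}d(z,x)$.

**Question** (Kleiner–Leeb [KL2, Question 1.5]; also [LR, Question 1.1], [R2, Question 1.1]). *Is every convex subset of a spherical building either a subbuilding or of circumradius at most $\pi/2$?*

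A positive answer, referred to in [R2] as a conjecture of Kleiner and Leeb, would imply the strong form of Tits' Centre Conjecture. That conjecture says that a closed convex subset is a subbuilding or contains a point fixed by its stabiliser.

### Previous results

The answer is known to be positive in the following cases.

* The subset has dimension at most one (see [LR, §1]).
* The subset has dimension $d$ and contains an isometrically embedded $S^{d-1}$ (Balser–Lytchak [BL2]).
* The subset is a subcomplex in type $A_n$, or a top-dimensional subcomplex in type $D_n$ (Ramos-Cuevas [R2]).
* The subset is a top-dimensional fixed set of an isometry, or the fixed set of a type-preserving isometry of a building without factors $F_4,E_6,E_7,E_8$ [R2].

The weaker fixed-point statement is known in dimension at most two [BL1] and for subcomplexes of thick buildings [MT, LR, R1]. To my knowledge, the Question was open in every dimension at least two.

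### New results

**Theorem 1.** *Let $B$ be a thick spherical building of rank at least three.*

**(a)** *If $B$ is not a join of rank-one buildings, it contains a closed convex subset $K$ of dimension two with*
$$\pi/2<\operatorname{rad}K\le\operatorname{diam}K<\pi .$$

**(b)** *If $B$ is a join of rank-one buildings, at least four of which have at least four points, it contains a closed convex subset of dimension three satisfying the same inequalities.*

**(c)** *If $B$ is a join of three rank-one buildings, every nonempty closed convex subset is a subbuilding or has circumradius at most $\pi/2$.*

*In cases (a) and (b), $B$ also contains a top-dimensional closed convex subset that is not a subbuilding and whose radius exceeds $\pi/2$ even when the centre may be anywhere in $B$.*

A set of diameter less than $\pi$ has no antipodal points, so it is not a subbuilding. Thus the answer is negative, and the dimension in (a) is the least possible. Part (a) applies, for example, to the finite building of $\mathrm{SL}_4(\mathbb F_2)$ and to the Tits boundary of $\mathrm{SL}_4(\mathbb R)/\mathrm{SO}(4)$. Combining Theorem 1 with the one-dimensional case gives a classification.

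**Corollary.** *Suppose every panel of $B$ lies in at least four chambers. The Question has a positive answer for all closed convex subsets of $B$ if and only if $B$ has rank at most two or has type $A_1\times A_1\times A_1$.*

These results do not decide the Question for subcomplexes. Nor do they refute the strong Centre Conjecture, although they rule out proving it through the radius statement.

### Method

Our method resembles an argument in Bate, Martin and Röhrle's study of commuting subgroups [BMR1]. They decide complete reducibility by factoring the conjugating unipotent element and correcting one factor at a time. Their examples show that corrections which exist separately need not exist simultaneously, and they transport such examples to larger groups through Levi subgroups.

We work with separating hyperplanes. We change an apartment one root at a time and correct a separating functional only in the direction of that root. The corrections can be continued forever, yet no single functional works for all apartments. Links then transport the examples to higher rank.

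Describing a convex set by functionals on apartments goes back to Kempf's states [Ke]; see also [BMR2, R2]. The difference here is that our functionals may shrink under repeated correction.

## 2. Apartments and moves

Let $B$ have rank $n$ and carry its complete apartment system. Let $V$ be the Euclidean cone over $B$. It is a complete CAT(0) space with unit sphere $B$. We use the words chamber and apartment also for the corresponding cones.

Let $E$ be the model apartment, with Weyl group $W$ and closed fundamental chamber $D$. Roots are unit vectors in $E$. The simple roots are $\alpha_1,\dots,\alpha_n$, with reflections $s_1,\dots,s_n$. Any two vectors of $D$ have nonnegative inner product.

Fix a chamber $\sigma$. The set $\mathcal A$ of apartments containing $\sigma$ covers $V$. Let $\rho:V\to E$ be the retraction centred at $\sigma$, with $\rho(\sigma)=D$. For $A\in\mathcal A$ and $w\in W$, let $A(w)$ be the chamber of $A$ over $wD$. We use two standard facts.

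**(F1)** The map $\rho$ preserves norms, does not increase distances or angles, and is an isometry on each $A\in\mathcal A$. For $c\in D$, the function $x\mapsto\langle c,\rho x\rangle$ is concave on $V$. Indeed, it is $-|c|$ times the Busemann function of the ray in $\sigma$ over $c$.

**(F2)** A half-apartment and a chamber having a panel in its boundary wall lie in a common apartment. This is a special case of the theorem that a Weyl-distance isometry from a subset of $W$ into a building extends to $W$ [AB, Theorem 5.73].

For a positive root $\alpha$, an **$\alpha$-move** $A\to A'$ is a pair of apartments in $\mathcal A$ that share their half-apartment over $\{\langle\alpha,\cdot\rangle\ge0\}$. Moves are reversible. An $\alpha$-move can change $A(w)$ only if $w^{-1}\alpha$ is negative.

**Lemma 2.** *If $A,A'\in\mathcal A$ contain $x$, they are joined by a sequence of moves whose roots $\alpha$ all satisfy $\langle\alpha,\rho x\rangle\ge0$.*

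*Proof.* The intersection $A\cap A'$ is a union of chambers, since it contains the projection of $\sigma$ to each of its faces. Suppose $A\ne A'$. Choose adjacent chambers $\tau\subset A\cap A'$ and $\tau'\subset A'$ with $\tau'\not\subset A$. Let $h$ be the half-apartment of $A$ that contains $\tau$ and is bounded by the wall through their common panel.

The projection to this panel of any chamber of $A\cap A'$ lies in both apartments, so it equals $\tau$. Hence $A\cap A'\subset h$. By (F2), some apartment $A''$ contains $h\cup\tau'$. Then $A\to A''$ is a move of the required kind, and $A''$ shares more chambers with $A'$ than $A$ does. Induction finishes the proof. ∎

## 3. Convex sets from families of cones

**Proposition 3.** *Let $(X_A)_{A\in\mathcal A}$ be closed convex cones in $D$, each with nonempty interior, and with only finitely many distinct members. Suppose that*
$$X_A\subset X_{A'}+\mathbb R_{\ge0}\,\alpha\qquad\text{for every $\alpha$-move }A\to A'. \tag{1}$$
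*For $x\in V$, the condition*
$$\langle c,\rho x\rangle\ge0\quad\text{for all }c\in X_A \tag{2}$$
*is independent of the apartment $A\in\mathcal A$ containing $x$. It defines a closed convex cone $C\supset\sigma$, and $\operatorname{diam}(C\cap B)<\pi$.*

*Proof.* Independence follows from (1) and Lemma 2. Clearly $C$ is a cone containing $\sigma$.

*Convexity.* Fix $\xi$ in the interior of $D$. Let $T_s:V\to V$, for $s\ge0$, be the flow at speed $|\xi|$ along the rays asymptotic to the ray in $\sigma$ over $\xi$. Each $T_s$ is 1-Lipschitz, maps every $A\in\mathcal A$ into itself, and satisfies $\rho T_sx=\rho x+s\xi$.

For $A\in\mathcal A$, define a function on all of $V$ by
$$N_A(x)=\max\Bigl(0,\ \sup\{-\langle c,\rho x\rangle: c\in X_A,\ \langle c,\xi\rangle=1\}\Bigr).$$
It is Lipschitz and convex by (F1). Put $N(x)=\min\{s\ge0:T_sx\in C\}$. Computing in an apartment of $\mathcal A$ containing $x$ shows that this minimum exists, and that $T_sx\in C$ exactly when $s\ge N(x)$.

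Let $x_0\in A\in\mathcal A$ and $\varepsilon>0$. Since $\xi$ lies on no wall, there is $\varepsilon'\in(0,\varepsilon)$ such that $T_{\varepsilon'}x_0$ lies in an open chamber of $A$. This chamber is open in $V$. So for $x$ near $x_0$ we have $T_{\varepsilon'}x\in A$, and hence $T_sx\in A$ for all $s\ge\varepsilon$. It follows that
$$\max(N,\varepsilon)=\max(N_A,\varepsilon)\quad\text{near }x_0 .$$
Thus $\max(N,\varepsilon)$ is continuous and locally convex, hence convex. Letting $\varepsilon\to0$ shows that $N$ is continuous and convex. Therefore $C=\{N=0\}$ is closed and convex.

*Diameter.* We claim that the interiors of any two cones $X_A,X_{A'}$ meet. Otherwise some unit vector $a\in E$ pairs nonnegatively with $X_A$ and nonpositively with $X_{A'}$. The points $x\in A$ over $a$ and $x'\in A'$ over $-a$ then belong to $C$, and they are antipodal by (F1).

Their angles to an interior point of $\sigma$ add up to $\pi$. So some geodesic of $B$ from $x$ to $x'$ meets the interior of $\sigma$. An apartment $A''$ containing this geodesic belongs to $\mathcal A$. By (2), $X_{A''}\subset a^\perp$, a contradiction. This proves the claim.

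By finiteness, there is $\varepsilon\in(0,1)$ such that every $X_A\cap X_{A'}$ contains the $\varepsilon$-ball about some unit vector $c$. Every unit vector $x\in C\cap(A\cup A')$ then has $\langle c,\rho x\rangle\ge\varepsilon$. It therefore lies within distance $\arccos\varepsilon$ of the point of $\sigma$ over $c$. Hence $\operatorname{diam}(C\cap B)\le2\arccos\varepsilon<\pi$. ∎

## 4. A finite criterion

Let $e_1,\dots,e_n$ be the standard basis of $\mathbb R^n$, where $n\ge2$. Put $\mathbf 1=\sum e_j$ and $\Pi=\{q\in\mathbb R^n:\sum q_j=0\}$. Consider the following data.

* A linear surjection $L:E\to\Pi$ whose kernel is spanned by a unit vector $c_0$ in the interior of $D$. For a positive root $\alpha$, put $d_\alpha=-L\alpha$.
* Pairwise disjoint nonempty subsets $\mathcal A_1,\dots,\mathcal A_n$ of $\mathcal A$. We say that $j$ is **active** at $A$ if $A\in\mathcal A_j$.
* Finitely many **patterns**. A pattern is a nonzero vector $v\in\Pi$ together with a set of apartments in $\mathcal A$ at which it is called **valid**.

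Let $Y_A$ be the convex hull of $0$ and the patterns valid at $A$.

**Proposition 4.** *Suppose that the following hold for some $\theta\in(0,1)$.*

**(P1)** *If $j$ is active at $A$, every pattern $v$ valid at $A$ has $v_j\ge0$. Those with $v_j=0$ positively span $\{q\in\Pi:q_j=0\}$.*

**(P2)** *If an $\alpha$-move changes $j$ from inactive to active, then $(d_\alpha)_j>0$.*

**(P3)** *If an $\alpha$-move $A\to A'$ changes $v$ from valid to invalid, then $v+td_\alpha\in\theta Y_{A'}$ for some $t\ge0$.*

*Then $B$ has a closed convex subset $K$ that contains a chamber and satisfies*
$$\operatorname{diam}K<\pi,\qquad \inf_{z\in B}\ \sup_{x\in K}d(z,x)>\pi/2 .$$

*Proof.* We choose a large constant $M$ and afterwards a small $\delta\in(0,1)$. There are only finitely many triples $(v,\alpha,Y_{A'})$ in (P3); fix a value of $t$ for each.

Define a linear isomorphism $Q:E\to\mathbb R^n$ and vectors $\tilde d_\alpha$ by
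$$Qc=Lc-\delta\langle c,c_0\rangle\mathbf 1,\qquad \tilde d_\alpha=-Q\alpha=d_\alpha+\delta\langle\alpha,c_0\rangle\mathbf 1 .$$
Here $0<\langle\alpha,c_0\rangle\le1$. Put $\omega(q)=-\sum q_j$ and $\kappa=6/(1-\theta)$. For each pattern $v$, choose an index $i(v)$ with $v_{i(v)}<0$, and set $\hat v=Mv-e_{i(v)}$. Define polyhedral cones
$$O_A=\{q:\ \|q\|_1\le\kappa\,\omega(q),\ \text{ and } q_j\ge0\text{ if $j$ is active at }A\},$$
$$Z_A=O_A+\sum_{v\text{ valid at }A}\mathbb R_{\ge0}\,\hat v .$$
They have nonempty interior, because at most one index is active at $A$. Only finitely many distinct cones occur.

We claim:
$$\text{for each $\alpha$-move $A\to A'$ and $q\in Z_A$, there is $t\ge0$ with }q+t\tilde d_\alpha\in Z_{A'}. \tag{3}$$
It suffices to prove this for $q\in O_A$ and for $q=\hat v$.

Both cases use the following identity. If $y\in\theta Y_{A'}$, write $y=\sum\lambda_uu$, summed over the patterns valid at $A'$, with $\lambda_u\ge0$ and $\sum\lambda_u\le\theta$. For any index $i$,
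$$My-e_i=\sum\lambda_u\hat u+z,\qquad z=\sum\lambda_ue_{i(u)}-e_i. \tag{4}$$
The remainder satisfies $\omega(z)\ge1-\theta$, $\|z\|_1\le2$, and $z_j\ge0$ for $j\ne i$.

*Case 1: $q\in O_A$.* If $q\in O_{A'}$, take $t=0$. Otherwise some $j$ is active at $A'$ and $q_j<0$. This $j$ is inactive at $A$, so $(d_\alpha)_j>0$ by (P2). Normalise $\omega(q)=1$, and choose $t>0$ so that $q'=q+t\tilde d_\alpha$ has $q'_j=0$.

Both $t$ and $\|q'\|_1$ have upper bounds independent of $q$, $M$ and $\delta$. For small $\delta$ we have $\omega(q')\ge1-n\delta t\ge1/2$. Pick $i\ne j$. The vector $q'/\omega(q')+e_i$ lies in $\Pi$, has $j$-th coordinate zero, and is uniformly bounded. By (P1), it lies in $M\theta Y_{A'}$ once $M$ is large enough. Apply (4). Its remainder lies in $O_{A'}$, so $q'\in Z_{A'}$.

*Case 2: $q=\hat v$, with $v$ valid at $A$.* If $v$ is valid at $A'$, take $t=0$. Otherwise take $t$ from (P3), and apply (4) with $y=v+td_\alpha$ and $i=i(v)$. This gives
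$$\hat v+Mt\,\tilde d_\alpha=\sum\lambda_u\hat u+(z+\eta\mathbf 1),\qquad \eta=Mt\delta\langle\alpha,c_0\rangle\ge0 .$$
For small $\delta$ we have $n\eta\le(1-\theta)/2$. Then $\omega(z+\eta\mathbf1)\ge(1-\theta)/2$ and $\|z+\eta\mathbf1\|_1\le3$. If $j$ is active at $A$, then $j\ne i(v)$ by (P1), so $z_j+\eta\ge0$. Thus $z+\eta\mathbf1\in O_A$. Applying Case 1 to this vector completes the proof of (3).

Put $X_A=Q^{-1}Z_A$, so that (3) becomes (1). Every $q\in Z_A$ satisfies $\|q\|_1\le\kappa'\omega(q)$, where $\kappa'$ depends on $M$ but not on $\delta$. Since $Lc$ is the orthogonal projection of $Qc$ to $\Pi$, we get
$$|Lc|\le\kappa'n\delta\,\langle c,c_0\rangle\qquad(c\in X_A).$$
For small $\delta$, all the $X_A$ therefore lie in a narrow cone about $c_0$, and hence in $D$. Proposition 3 gives a closed convex set $K=C\cap B$ that contains a chamber and has diameter less than $\pi$.

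Define a basis $y_1,\dots,y_n$ of $E$ by $\langle c,y_j\rangle=(Qc)_j$. If $A\in\mathcal A_j$, then (P1) shows that $q_j\ge0$ on $Z_A$. So the point of $A$ over $y_j$ belongs to $C$. Hence $\rho(C)$ contains $y_1,\dots,y_n$ and $c_0$, and
$$y_1+\dots+y_n+n\delta c_0=0 .$$
These $n+1$ vectors positively span $E$. By compactness, there is $\varphi>\pi/2$ such that every unit vector of $E$ makes an angle at least $\varphi$ with one of them. By (F1), every point of $B$ is at distance at least $\varphi$ from some point of $K$. ∎

## 5. The two-dimensional examples

Suppose $B$ is thick of rank three and is not a join of rank-one buildings. Number the simple reflections so that $s_1s_2$ has order $m\ge3$ and $s_1$ commutes with $s_3$. Let $\Psi$ be the set of positive roots in the span of $\alpha_1,\alpha_2$, and put
$$\beta=s_1\alpha_2=\alpha_2+2\cos(\pi/m)\,\alpha_1 .$$
Every root of $\Psi\setminus\{\alpha_1\}$ is a nonnegative combination of $\alpha_2$ and $\beta$.

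### The map $L$

Let $c_0=\sum\mu_i\alpha_i$ be a unit vector in the interior of $D$, so that all $\mu_i>0$. Define $L$ by $-L(\mu_i\alpha_i)=d_i$, where
$$d_1=(-11,9,2),\qquad d_2=(8,-11,3),\qquad d_3=(3,2,-5).$$
These vectors span $\Pi$ and sum to zero, so $\ker L=\mathbb Rc_0$. The vector $d_{\alpha_i}$ is a positive multiple of $d_i$, and $d_\beta$ is a positive multiple of
$$d_*=\tfrac17(d_2+rd_1),\qquad r=2\cos(\pi/m)\,\mu_2/\mu_1 .$$
Since $\langle c_0,\alpha_1\rangle=\mu_1-\mu_2\cos(\pi/m)$, we can make $r$ arbitrarily close to $2$ by taking $c_0$ near an interior point of the $\alpha_1$-face of $D$. We do so. At the limiting value $r=2$ we have $d_*=(-2,1,1)$.

### The active sets

Fix $A_0\in\mathcal A$. Let $w=s_2s_1s_2\cdots$ have $m-1$ letters. Choose a chamber $\tau_1\ne\sigma,A_0(s_1)$ that is $s_1$-adjacent to $\sigma$.

The chambers $\tau_1$ and $A_0(w)$ are opposite in the $\{s_1,s_2\}$-residue of $\sigma$, so they lie in a unique apartment of that residue. By thickness, there is a chamber $\tau$ that is $s_2$-adjacent to $\tau_1$ and lies outside this apartment.

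Consider these conditions on $A\in\mathcal A$.

| Condition | Meaning | Roots whose moves can change it |
|---|---|---|
| $U_i$ $(i=1,2,3)$ | $A(s_i)=A_0(s_i)$ | $\alpha_i$ |
| $P$ | $A(s_1s_2)=\tau$ | $\alpha_1,\beta$ |
| $R$ | $A(w)=A_0(w)$ | $\Psi\setminus\{\alpha_1\}$ |

Convexity of apartments and the choice of $\tau$ give
$$R\Rightarrow U_2,\qquad P\Rightarrow\neg U_1,\qquad P\Rightarrow\neg R. \tag{5}$$
Define
$$\mathcal A_1=\{\neg U_2\text{ and }U_3\},\qquad \mathcal A_2=\{P\text{ and }\neg U_3\},\qquad \mathcal A_3=\{R\text{ and }U_1\}.$$
These sets are disjoint by (5). They are nonempty by thickness and (F2). Indeed, $A_0\in\mathcal A_3$, and a suitable $\alpha_2$-move takes $A_0$ into $\mathcal A_1$. An apartment containing $\sigma$ and $\tau$ is taken into $\mathcal A_2$ by at most one $\alpha_3$-move.

Condition (P2) can be read from the table:

* Index $1$ can be activated only by $\alpha_2,\alpha_3$, and $d_2,d_3$ have positive first coordinates.
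* Index $2$ can be activated only by $\alpha_1,\beta,\alpha_3$, and $d_1,d_*,d_3$ have positive second coordinates.
* Index $3$ can be activated only by roots in $\Psi$, and $d_1,d_2$ have positive third coordinates.

### The patterns

| Pattern | Valid when |
|---|---|
| $v^1=130\,(1,-1,0)$ | $U_1$ |
| $v^2=58\,(1,0,-1)$ | $P$ |
| $v^3=-28\,d_*$ | $\neg U_1$ and $\neg P$ |
| $v^4=48\,(0,1,-1)$ | $\neg R$ |
| $v^5=100\,(-1,1,0)$ | $U_2$ |
| $v^6=38\,(0,-1,1)$ | $U_3$ |
| $v^7=30\,(-1,0,1)$ | $\neg U_3$ |

Condition (P1) follows from (5):

* On $\mathcal A_1$, the patterns $v^5,v^7$ are invalid and $v^4,v^6$ are valid.
* On $\mathcal A_2$, the patterns $v^1,v^3,v^6$ are invalid and $v^2,v^7$ are valid.
* On $\mathcal A_3$, the patterns $v^2,v^3,v^4$ are invalid and $v^1,v^5$ are valid.

For (P3), the next table lists the moves that can invalidate each pattern, apart from the remaining roots for $v^4$, which are treated afterwards. The identities are computed at $r=2$, where $v^3=(56,-28,-28)$. In each row, the pattern on the right is valid after the move.

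| Pattern | Root | Case after the move | Identity |
|---|---|---|---|
| $v^1$ | $\alpha_1$ | $U_3$ | $v^1+\frac{130}{11}d_1=\frac{130}{209}v^6$ |
| $v^1$ | $\alpha_1$ | $\neg U_3$ | $v^1+\frac{130}{9}d_1=\frac{26}{27}v^7$ |
| $v^2$ | $\alpha_1$ | $\neg R$ (forced) | $v^2+\frac{58}{11}d_1=\frac{87}{88}v^4$ |
| $v^2$ | $\beta$ | $\neg R$ | $v^2+29d_*=\frac{29}{48}v^4$ |
| $v^2$ | $\beta$ | $R$ | $v^2+58d_*=\frac{29}{50}v^5$ |
| $v^3$ | $\alpha_1$ | $\neg R$ | $v^3+\frac{56}{11}d_1=\frac{49}{132}v^4$ |
| $v^3$ | $\alpha_1$ | $R$ | $v^3+14d_1=\frac{49}{50}v^5$ |
| $v^3$ | $\beta$ | any | $v^3+28d_*=0$ |
| $v^4$ | $\beta$ | $R$ | $v^4+48d_*=\frac{24}{25}v^5$ |
| $v^4$ | $\alpha_2$ | $R,\ U_1$ | $v^4+16d_2=\frac{64}{65}v^1$ |
| $v^4$ | $\alpha_2$ | $R,\ \neg U_1$ | $v^4+\frac{48}{7}d_2=\frac{48}{49}v^3$ |
| $v^5$ | $\alpha_2$ | $U_3$ | $v^5+\frac{25}{2}d_2=\frac{75}{76}v^6$ |
| $v^5$ | $\alpha_2$ | $\neg U_3$ | $v^5+\frac{100}{11}d_2=\frac{10}{11}v^7$ |
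| $v^6$ | $\alpha_3$ | $U_1$ | $v^6+\frac{38}{5}d_3=\frac{57}{325}v^1$ |
| $v^6$ | $\alpha_3$ | $P$ | $v^6+19d_3=\frac{57}{58}v^2$ |
| $v^6$ | $\alpha_3$ | $\neg U_1,\ \neg P$ | $v^6+\frac{76}{7}d_3=\frac{57}{98}v^3$ |
| $v^7$ | $\alpha_3$ | $\neg R$ | $v^7+10d_3=\frac{5}{12}v^4$ |
| $v^7$ | $\alpha_3$ | $R$ | $v^7+6d_3=\frac{3}{25}v^5$ |

Take $\theta=0.99$. The identity $v^3+28d_*=0$ holds for every $r$. Each other row says that a ray in the plane $\Pi$ crosses the open segment from $0$ to $\theta$ times a pattern, transversally and at positive time. This remains true for $r$ close to $2$.

It remains to treat a move $A\to A'$ that invalidates $v^4$ and whose root $\alpha$ lies strictly between $\alpha_2$ and $\beta$. Since $A'$ satisfies $R$, the rows for $v^4$ give $t_1,t_2>0$ such that $v^4+t_1d_2$ and $v^4+t_2d_*$ both lie in $\theta Y_{A'}$. The vector $d_\alpha$ is a positive combination of $d_2$ and $d_*$. So the ray $v^4+\mathbb R_{\ge0}d_\alpha$ meets the segment between these two points, which lies in $\theta Y_{A'}$.

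This proves (P3). Proposition 4 now gives Theorem 1(a) in rank three.

## 6. Four rank-one factors

Let $B=B_1*B_2*B_3*B_4$, where each $B_i$ is a rank-one building with at least four points. Let $\sigma_i\in B_i$ be the vertices of $\sigma$. An apartment in $\mathcal A$ is a choice of a second point in each $B_i$.

Choose surjections $B_i\setminus\{\sigma_i\}\to\{1,2,3,4\}\setminus\{i\}$. They give each $A\in\mathcal A$ labels $u_1,\dots,u_4$. An $\alpha_i$-move, or *move at $i$*, can change only $u_i$. Declare $j$ active if $u_i=j$ for all $i\ne j$. The sets $\mathcal A_j$ are disjoint and nonempty. If $u_g=k$, only $g$ or $k$ can be active.

Here $E=\mathbb R^4$ and $\alpha_i=e_i$. Let $L$ be the orthogonal projection onto $\Pi$. We represent elements of $\Pi$ by vectors modulo $\mathbb R\mathbf1$. Adding a nonnegative multiple of $d_{\alpha_i}$ then means lowering entry $i$. The inequality in (P1) means that entry $j$ is at least the mean of the four entries. Condition (P2) holds because a move at $j$ cannot activate $j$.

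For $g\ne k$, let $F_{gk}\subset\Pi$ be the polytope of classes $v$ whose entries $g$ and $k$ are at least the mean and which satisfy
$$\sum_{i\ne g}\bigl(v_i-\min_{l\ne g}v_l\bigr)\le27. \tag{6}$$
It contains $0$ and $81e_g+27e_k$.

We use the following patterns. Within each item, different letters denote different indices.

1. The nonzero vertices of $F_{gk}$, valid when $u_g=k$. Thus $u_g=k$ implies $F_{gk}\subset Y_A$.
2. $28e_a$, valid when no index other than $a$ is active.
3. $29(e_a-e_b)$, valid when $u_a=u_l=k$. There is one such pattern for each ordering $(a,b,k,l)$ of the indices.
4. $He_g+30e_k+xe_w$, where $H\in\{30,60\}$, $x\in\{0,3,-3\}$, and $b$ is the fourth index. It is valid when $u_g=k$ and $(u_k,x)$ is one of $(g,0),(w,3),(b,-3)$.

The inequality in (P1) is immediate for types 1 and 2. For type 3, only $k$ can be active, and entry $k$ equals the mean. For type 4, entries $g$ and $k$ are at least $30$, while the mean is at most $93/4$. If $j$ is active, all vectors $29(e_a-e_b)$ with $a,b\ne j$ occur as valid patterns, and they positively span the required plane. This proves (P1).

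For (P3), note first:

$(*)$ *If $a\ne g$ and $g$ is inactive at $A'$, then $e_a$ or $e_a-e_g$ belongs to $\frac1{28}Y_{A'}$.*

Indeed, use type 2 if no index other than $a$ is active, and type 3 otherwise. Now let a move $A\to A'$ invalidate a pattern.

*Type 1.* The move is at $g$. Write the pattern as $\sum_{a\ne g}h_ae_a+he_g$, with $h_a\ge0$, $\sum h_a\le27$ and $h\ge\frac13\sum h_a$. If $g$ is inactive at $A'$, then by $(*)$ we can lower entry $g$ to reach $\frac{27}{28}Y_{A'}$. If $g$ is active, lower it to $\frac13\sum h_a$. The result is $\sum h_a(e_a+\frac13e_g)$. This lies in $\frac13Y_{A'}$, since $81e_a+27e_g\in F_{ag}\subset Y_{A'}$.

*Type 2.* A move at some $g$ activates an index different from $a$ and $g$. If $g=a$, lower the pattern to $0$. Otherwise lower it to $28(e_a-e_g)\in\frac{28}{29}Y_{A'}$.

*Type 3.* Represent the pattern by $58e_a+29e_k+29e_l$. The move is at some $w\in\{a,l\}$. Let $g$ be the other element of this pair, so that $u_g=k$ still holds. Choose $x$ according to $u_k$ as in type 4, and lower entry $w$ to $29x/30$. The result is $\frac{29}{30}$ times a valid pattern of type 4.

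*Type 4, move at $k$.* Lower entry $k$ to $(H+x)/3$, which is then the mean. The sum in (6) is at most $20$, $24$ or $25$ for $x=0$, $3$ or $-3$, respectively. The result lies in $\frac{25}{27}F_{gk}$.

*Type 4, move at $g$.* If $u_k=g$, lower entry $g$ to $10$, obtaining a point of $\frac{10}{27}F_{kg}$. Otherwise put $i=u_k$. After adding a multiple of $\mathbf1$ and lowering entry $g$, we obtain
$$(9e_k+3e_i)+he_k,\qquad h\in\{21,24\}.$$
The bracket lies in $\frac19F_{ki}$. Since $u_k\ne g$, the index $g$ is inactive. By $(*)$, lowering entry $g$ further if necessary gives a point of $(\frac19+\frac{24}{28})Y_{A'}=\frac{61}{63}Y_{A'}$.

Thus (P3) holds with $\theta=0.97$. Proposition 4 gives Theorem 1(b) in rank four.

## 7. Higher rank

Let $B$ satisfy (a) or (b), with rank larger than three or four, respectively. It has a simplex $\tau$ whose link $B'$ is a building of the kind treated in Section 5 or 6. Let $K\subset B'$ be the set constructed there, using a chamber $\sigma$ and retraction $\rho$.

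Let $S$ be the sphere spanned by $\tau$ in an apartment of $B$. The union of the apartments containing $S$ is a closed convex subset isometric to $S*B'$, and these apartments are the joins of $S$ with the apartments of $B'$ [KL1, §3.6]. So $K$ embeds isometrically as a closed convex subset of $B$. This proves (a) and (b).

The join $S*K$ is closed, convex and top-dimensional. It is not a subbuilding, since points of $K$ have no antipode in it. The retraction of $B$ centred at the chamber determined by $\tau$ and $\sigma$ restricts to $\mathrm{id}*\rho$ on $S*B'$. The image of $S*K$ therefore positively spans the model apartment. As at the end of Proposition 4, $S*K$ has radius greater than $\pi/2$ even for centres in $B$.

Together with Proposition 4 itself in ranks three and four, this proves the last assertion of Theorem 1.

## 8. Three rank-one factors

We prove Theorem 1(c). Now $V=V_1\times V_2\times V_3$, where each $V_i$ is a union of rays, called *legs*, with a common origin. Write $x+y$ for twice the midpoint of $x$ and $y$. In each coordinate, lengths add on the same leg and cancel on different legs. The pairing $\langle x,y\rangle=|x||y|\cos\angle(x,y)$ is concave, hence superadditive, in each variable.

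Suppose $K$ is a closed convex counterexample, and let $C$ be its cone. Then $C$ is closed under addition. By the one-dimensional case, $C$ has interior points.

**Step 1: no nonzero $z\in V$ pairs nonnegatively with all of $C$.** Such a $z$ would pair positively with some interior point of $C$. Its nearest point $z'\in C$ would then be nonzero. For $x\in C$ and $t>0$,
$$|z-z'|^2\le|z-(z'+tx)|^2\le|z-z'|^2+2t\bigl(\langle z',x\rangle-\langle z,x\rangle\bigr)+t^2|x|^2,$$
where $|z-y|$ denotes distance in $V$. Hence $\langle z',x\rangle\ge\langle z,x\rangle\ge0$. This gives $\operatorname{rad}K\le\pi/2$, a contradiction.

**Step 2: each $C\cap V_i$ is a single leg.** Take $i=1$, and let $C'$ be the projection of $C$ to $V_2\times V_3$. By Step 1 and the one-dimensional case, the closure of $C'$ is the cone over a top-dimensional subbuilding. It is thus a union of apartments. A dense convex subset of a plane is the whole plane, so $C'$ is itself this union.

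Choose $(t,y),(t',y)\in C$ with $|t|\ne|t'|$, and $(t'',\bar y)\in C$ with $y+\bar y=0$. Adding the last point to one of the first two gives a nonzero point of $C\cap V_1$.

If $C\cap V_1$ contained two legs, we could cancel the first coordinate of any point of $C$. Then $C$ would contain an apartment of $V$. A closed convex set containing an apartment is a subbuilding [KL1, Proposition 3.10.3], so this is impossible.

Let $\sigma$ be the product of these three legs. The retraction $\rho:V\to\mathbb R^3$ records signed lengths, which are positive exactly on these legs. By adding points of $\sigma$, we can raise any coordinate of a point of $C$. Step 2 then implies:
$$\text{no nonzero $x\in C$ has all coordinates of $\rho x$ nonpositive.} \tag{7}$$

**Step 3: reduction to three points.** By Step 1 and separation, the convex cone generated by $\rho(C)$ meets the open negative orthant. By Carathéodory's theorem, there are $x^1,x^2,x^3\in C$ such that $\sum\rho x^i$ is strictly negative. In any coordinate where all three points are negative, raise two of them to zero.

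Suppose two of the points have no common negative coordinate. Then $\rho$ is additive on them, and we replace them by their sum. In each coordinate where both remaining points are negative, raise one of them to zero. Their sum now contradicts (7).

So each pair has a common negative coordinate, and different pairs have different ones. By (7), after renumbering and rescaling,
$$\rho x^i=e_i-\sum_{j\ne i}a_{ij}e_j,\qquad a_{ij}>0.$$
Some positive combination of these three vectors is strictly negative.

**Step 4: a common functional.** For $i\neq j$, put $r_{ij}=\sup\{r:e_i-re_j\in\rho(C)\}$, so that $r_{ij}\ge a_{ij}$. If $\rho x=e_i-re_j$ and $\rho x'=e_j-r'e_l$ with $r,r'>0$, then
$$\rho(x+rx')=e_i-rr'e_l. \tag{8}$$
When $l\ne i$, coordinate $l$ stays on the leg used by $x'$. From (7) and (8) we obtain $r_{ij}r_{ji}\le1$, so all $r_{ij}$ are finite. Likewise,
$$r_{12}r_{23}r_{31}\le1,\qquad r_{21}r_{32}r_{13}\le1. \tag{9}$$

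Let $\{i,j,k\}=\{1,2,3\}$. Define $\tilde r$ like $r_{ij}$, but use only points whose coordinate $j$ lies on the leg used by $x^i$. Then $a_{ij}\le\tilde r\le r_{ij}$. By (8), $C$ contains points over $e_k-re_j$ that use this leg, with $r$ arbitrarily close to $r_{ki}\tilde r$. Adding $a_{ik}$ times such a point to $x^i$ gives $\tilde r\ge a_{ij}+a_{ik}r_{ki}\tilde r$. Hence
$$a_{ij}/r_{ij}+a_{ik}r_{ki}\le1. \tag{10}$$

With indices modulo three, put $t_i=r_{i,i+1}^{-\lambda}\,r_{i+1,i}^{1-\lambda}$. By (9), we can choose $\lambda\in[0,1]$ so that $t_1t_2t_3=1$. The two instances of (10) for a given $i$, together with the weighted arithmetic–geometric mean inequality, give
$$a_{i,i+1}t_i+a_{i,i-1}/t_{i-1}\le1 .$$
Choose a positive vector $c$ with $c_{i+1}=t_ic_i$. Then $\langle c,\rho x^i\rangle\ge0$ for all $i$. This contradicts Step 3 and completes the proof of Theorem 1. ∎
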